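\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\artanh}{artanh}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{One Zero Detector for Short Intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Fiori recently proved two explicit bounds for the number of zeros of $\zeta$ in a short rectangle at the edge of the critical strip, one by Jensen's formula and one by Littlewood's lemma. We deduce both, with the same constants and in the same ranges, from a single inequality. It comes from averaging Jensen's formula for a vertical strip over a segment that carries a point mass at each end.
\end{abstract}

\maketitle

This article gives a short proof of the zero density theorems of Fiori \cite{Fiori}. We use the following notation.
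\begin{itemize}
\item $\rho=\beta+i\gamma$ is a non-trivial zero of $\zeta$, counted with multiplicity, and $N(T)$ counts those with $0<\gamma\le T$.
\item $N(T_1,T_2,\alpha)$ counts those with $T_1\le\gamma\le T_2$ and $\beta\ge1-\alpha$. Boundary zeros have half weight in \cite{Fiori}, so our count is at least as large as the one there.
\item $\Phi(\sigma)=\sum_{n\ge2}\Lambda(n)n^{-\sigma}(\log n)^{-2}=\int_\sigma^\infty\log\zeta(u)\,du$ for $\sigma\ge1$.
\end{itemize}

In qualitative form the result reads as follows.

\begin{corollary}[{\cite[Corollary~1]{Fiori}}]\label{cor:proportion}
For $0<\alpha<1/6$ there are computable $h_0,t_0,C>0$ such that
\[ 1-\frac{2N(t-h,t+h,\alpha)}{N(t+h)-N(t-h)}>C\qquad(t>t_0,\quad h_0<h<t^{2/3}). \]
\end{corollary}

The explicit form is written in terms of the function
\[ m_t(x)=v(x)\log t+p(x)\log\log t+q(x)\qquad(0<x<1), \]
which records known bounds for $\log|\zeta(1-x+it)|$. Put $x_k=(k+3)/(2^{k+3}-2)$ for $k\ge0$, so that $x_0=1/2$ and $x_1=2/7$. We call the points $x_k$ and $1-x_k$ \emph{nodes}. The functions $v,p,q$ are linear between consecutive nodes, and for $k\ge1$
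\begin{align*}
(v,p,q)(x_k)&=\bigl(x_k/(k+3),\ 1,\ \log1.546\bigr),\\
(v,p,q)(1-x_k)&=(v,p,q)(x_k)+(\tfrac12-x_k)\,(1,\ 0,\ -\log\pi).
\end{align*}
At $1/2$ we allow any of the three choices made in \cite{Fiori}:
\begin{equation}\label{eq:choices}
\bigl(\tfrac16,1,\log0.611\bigr),\quad
\bigl(\tfrac16,1,\log(0.470795+\tfrac{4.04972}{\log t})\bigr),\quad
\bigl(\tfrac{27}{164},0,\log66.7\bigr).
\end{equation}
For $0<r<1$ set
\begin{gather*}
(c_{1,r},c_{2,r},c_{3,r})=\int_0^{\pi/2}(v,p,q)(r\cos\theta)\,d\theta,\qquad
I_r=\int_0^{\pi/2}m_t(r\cos\theta)\,d\theta,\\
c_{4,r}=\frac1\pi\int_0^{\pi/2}\log\zeta(1+r\cos\theta)\,d\theta,\qquad
c_{5,r}=\frac2\pi\int_0^{\pi/2}\Phi(1+r\cos\theta)\,d\theta.
\end{gather*}
Let $\eta=0.278\ldots$ be the root of $1+\eta+\log\eta=0$.

\begin{theorem}[{\cite[Theorems~2 and~3]{Fiori}}]\label{thm:fiori}
Let $0<\alpha<r<1$, $\alpha<1/6$ and $0\le h\le t^{2/3}$. Write $N=N(t-h,t+h,\alpha)$, $\psi=\arccos(\alpha/r)$ and $\hat\alpha=r\sin\psi$. If $t\ge e$, then
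\begin{equation}\label{eq:J}\tag{J}
\pi(\hat\alpha-\alpha\psi)N<(h+\hat\alpha)I_r+\pi\Phi(1)+\frac\pi2c_{5,r}.
\end{equation}
If $t\ge e^e$, then
\begin{equation}\label{eq:L}\tag{L}
\pi(r-\alpha)N<h\,m_t(r)+rQ_r+\Phi(1+\eta r)+(1+\eta)r\log\zeta(1+\eta r)+\frac1t,
\end{equation}
where $Q_r=2c_{1,r}\log t+2(c_{2,r}+\pi)\log\log t+c_{3,r}+\pi c_{4,r}+\pi\log29.388$.
\end{theorem}

We have cleared the denominators $D_{r,\alpha}=2(\hat\alpha-\alpha\psi)$ and $r-\alpha$ of \cite{Fiori}. There $c_{1,r},c_{2,r},c_{3,r}$ are written out as series, and $c_{4,r},c_{5,r}$ are integrated by parts. In that notation \eqref{eq:J} says $N<U_J$, and \eqref{eq:L} says $N<U_L+1/(\pi(r-\alpha)t)$. Thus the first error term of \cite{Fiori} is absent and the second is slightly smaller.

Both bounds follow from one inequality.

\begin{theorem}[Strip mechanism]\label{thm:strip}
Let $t\ge10^{12}$ and $0\le h\le t^{2/3}$. Let $(x,M)$ lie in the convex hull of the graph of $m_t$, for instance $M=m_t(x)$. Let $\delta>0$ satisfy $R:=x+\delta\le3/2$. Then
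\[ \pi\sum_{\substack{|\gamma-t|\le h\\ \beta>1-x}}(\beta-1+x)<(h+R)M+\Phi(1+\delta)+2R\log\zeta(1+\delta)+\frac1t. \]
In particular the right side exceeds $\pi(x-\alpha)N(t-h,t+h,\alpha)$ for $0<\alpha<x$.
\end{theorem}

\begin{proof}[Proof of Corollary~\ref{cor:proportion}]
Take $x=\delta=1/2$ and the last choice in \eqref{eq:choices}, so that $M\le\frac16\log t+O(1)$. The Riemann--von Mangoldt formula gives $N(t+h)-N(t-h)=\frac h\pi\log\frac t{2\pi}+O(\log t)$. For large $h$ and $t$ the fraction in the corollary is therefore at most $2/(3-6\alpha)+O(1/h+1/\log t)$, with a computable implied constant. Finally, $2/(3-6\alpha)<1$.
\end{proof}

The proportions tabulated in \cite{Fiori} are obtained by dividing $U_J$ or $U_L$ by an explicit lower bound for $N(t+h)-N(t-h)$, so they follow from Theorem~\ref{thm:fiori} as they do there.

In \cite{Fiori}, \eqref{eq:J} comes from sliding a Jensen disc along the $1$-line. The proof of \eqref{eq:L} uses Littlewood's lemma, an integrated version of Backlund's trick to control $\arg\zeta$, and Leong's bound for $1/\zeta(1+it)$ \cite{Leong}. Both rely on a Phragm\'en--Lindel\"of theorem with logarithmic factors \cite{FioriPL}, whose hypotheses are checked numerically. We slide a strip instead of a disc. Sliding it along a whole line would give each zero exactly Littlewood's weight. Sliding it along a segment loses two tails, and the main observation here is that a point mass at each endpoint pays for them. No estimate for $\arg\zeta$ or $1/\zeta(1+it)$ is then needed, and the classical Phragm\'en--Lindel\"of principle is enough for the interpolation.

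Several ingredients are borrowed. Averaging Jensen's formula vertically, and bounding the resulting prime sums by $\Phi$, are from \cite{Fiori}, which also suggests trying other detectors and moving off the $1$-line. The closest earlier detector is Ford's \cite[Lemma~2.2]{Ford}, which treats $\zeta'/\zeta$ on a strip. Our handling of the two edges is in the spirit of his Lemmas~3.4 and~5.1. The endpoint correction is analogous to the one in the Beurling--Selberg majorant of an interval \cite{Vaaler}. A recent preprint \cite{OpenAI} claims that $\zeta(s)\ne0$ for $\Re s>7/8$, which would give $N=0$ when $\alpha<1/8$. We do not use it, nor any lemma of \cite{Fiori}.

The plan is as follows.
\begin{itemize}
\item Section~\ref{sec:jensen} records Jensen's formula for a strip.
\item Section~\ref{sec:rect} averages it and proves Theorem~\ref{thm:strip}.
\item Section~\ref{sec:two} chooses $x$ and $\delta$ to obtain Theorem~\ref{thm:fiori}.
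\item Appendix~\ref{sec:zeta} quotes the bounds for $\zeta$ that we use and proves two lemmas about $m_t$.
\end{itemize}

\subsection*{AI Use Declaration}
This article was written by an AI system. Neither the proofs nor the few numerical evaluations in them have been checked with software.

\section{Jensen bounds on a strip}\label{sec:jensen}

Fix $R>0$. For $|u|\le R$ and real $y$ write $U=\pi u/(2R)$ and $Y=\pi y/(2R)$, and put
\[ G(u+iy)=\log\left|\cot\frac{\pi(u+iy)}{4R}\right|=\artanh\frac{\cos U}{\cosh Y},
\qquad P(y)=\frac{\sech Y}{2R}. \]
The function $G$ is non-negative and is even in both $u$ and $y$. The function $P$ is an even probability density, with the classical Fourier transform
\begin{equation}\label{eq:fourier}
\int_{\mathbb R}P(y)e^{i\xi y}\,dy=\sech(R\xi)\qquad(|\Im\xi|<\pi/(2R)).
\end{equation}

\begin{lemma}\label{lem:jensen}
Let $f$ be holomorphic and of polynomial growth on $|\Re(s-s_0)|\le R$, with $f(s_0)\ne0$. Then, summing over the zeros $\omega$ of $f$ inside the strip,
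\[ \sum_\omega G(\omega-s_0)\le\frac12\sum_{\pm}\int_{\mathbb R}P(y)\log|f(s_0\pm R+iy)|\,dy-\log|f(s_0)|. \]
\end{lemma}
\begin{proof}
The map $s=s_0+\frac{4R}\pi\arctan z$ takes the unit disc conformally onto the strip. It has $\log(1/|z|)=G(s-s_0)$, and it carries the measure $d\theta/2\pi$ on the circle to $\frac12P(y)\,dy$ on each edge. Apply Jensen's formula on $|z|=\lambda$ and let $\lambda\uparrow1$. Since $|\Im\arctan(\lambda e^{i\theta})|\le\frac12\log(2/|\cos\theta|)$, the integrands are bounded above by a fixed integrable function. Fatou's lemma gives the inequality.
\end{proof}

\section{Rectangular intervals}\label{sec:rect}

Let $\mu$ be Lebesgue measure on $[-h,h]$, plus a mass $R$ at $h$, plus a mass $R$ at $-h$. It is even and has total mass $2(h+R)$.

\subsection{The weight of a zero}

\begin{lemma}\label{lem:weight}
If $0<u<R$ and $|y_0|\le h$, then
\[ \int G\bigl(u+i(y-y_0)\bigr)\,d\mu(y)\ge\pi(R-u). \]
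\end{lemma}
\begin{proof}
We have $G(R+iy)=0$ and
\[ \int_{\mathbb R}\frac{\partial G}{\partial u}\,dy=-\int_{\mathbb R}\frac{\sin U\cosh Y}{\sin^2U+\sinh^2Y}\,dY=-\pi. \]
Hence $\int_{\mathbb R}G(u+iy)\,dy=\pi(R-u)$.

Since $(\artanh z)/z$ increases on $(0,1)$, the product $G(u+iy)\cosh Y$ decreases for $y\ge0$. Also $\int_Y^\infty\sech z\,dz=\arcsin(\sech Y)\le\frac\pi2\sech Y$ for $Y\ge0$. These two facts give
\[ \int_y^\infty G(u+iy')\,dy'\le R\,G(u+iy)\qquad(y\ge0). \]
Taking $y=h-y_0$ and $y=h+y_0$, we see that each point mass contributes at least as much as the half-line beyond it.
\end{proof}

\subsection{Integration inside and outside the critical strip}

\begin{proof}[Proof of Theorem~\ref{thm:strip}]
We remove the pole of $\zeta$ by setting
\begin{equation}\label{eq:f}
f(s)=\frac{s-1}{s+1}\,\zeta(s).
\end{equation}
Apply Lemma~\ref{lem:jensen} at $s_0=1+\delta+i(t+y)$ and integrate against $d\mu(y)$. The left edge of the strip is $\Re s=1-x$.

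\emph{The zeros.} By Lemma~\ref{lem:weight} with $u=1+\delta-\beta$, a zero with $|\gamma-t|\le h$ and $\beta>1-x$ contributes at least $\pi(\beta-1+x)$. The other zeros in the strip contribute non-negatively.

\emph{The left edge.} Lemma~\ref{lem:line} in the appendix gives a real $b$ with
\[ \log|f(1-x+iT)|\le M+b(T-t)+400e^{-T}\qquad(T\in\mathbb R). \]
The term $b(T-t)$ integrates to zero because $P$ and $\mu$ are even. By \eqref{eq:fourier} with $\xi=i$, this edge contributes at most $(h+R)(M+400e^{h-t}/\cos R)$.

\emph{The centre and the right edge.} On the right edge $|f|\le|\zeta|$. At the centre $-\log|f(s_0)|\le-\log|\zeta(s_0)|+5/(t-h)^2$. After replacing $f$ by $\zeta$ we can integrate the Dirichlet series of $\log\zeta$ term by term. With $z=R\log n$, the result is
\[ \sum_{n\ge2}\frac{\Lambda(n)\cos(t\log n)}{n^{1+\delta}\log n}
\left(\frac{e^{-z}}{2\cosh z}-1\right)
\frac{2\sin(h\log n)+2z\cos(h\log n)}{\log n}. \]
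The bracket equals $-\frac12(1+\tanh z)$, and the last numerator is at most $2\sqrt{1+z^2}$ in absolute value. Moreover
\[ (1+\tanh z)\sqrt{1+z^2}\le1+2z, \]
since the left side is at most $(1+z)(1+z^2/2)$ for $z\le1$ and at most $2\sqrt{1+z^2}$ for $z\ge1$. So the sum is at most $\Phi(1+\delta)+2R\log\zeta(1+\delta)$.

The two errors total at most $(h+R)\bigl(400e^{h-t}/\cos R+10/(t-h)^2\bigr)<1/t$.
\end{proof}

\section{The Littlewood and Jensen bounds}\label{sec:two}

We now prove Theorem~\ref{thm:fiori}. For $t\ge e$ the definitions give $0\le p\le1$ and $-0.76<q<4.21$, and so $c_{3,r}>-1.2$. We also use
\begin{equation}\label{eq:elementary}
\frac1u+\frac12<\zeta(1+u)<\frac1u+1\quad(u>0),\qquad c_{5,r}>\Phi(2)>\frac12,\qquad\Phi(1)>1.7.
\end{equation}
The first is a comparison with an integral. The terms $n\le5$ of $\Phi(2)$ give the second. The third follows from $\Phi(1)-\Phi(2)>\int_0^1\log(\frac1u+\frac12)\,du=3\log\frac32$.

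If $t<10^{12}$ then $N=0$, because the Riemann hypothesis holds up to height $3\cdot10^{12}$ \cite{PT}. We then need only that the right sides are positive. This is clear for $t\ge4$, where $m_t>0$ and $Q_r>0$. For $e\le t<4$ we have $(h+\hat\alpha)I_r>-4.8>-\pi\Phi(1)$. From now on $t\ge10^{12}$.

\subsection{The Littlewood bound}

Take $x=r$, $M=m_t(r)$ and $\delta=\eta r$ in Theorem~\ref{thm:strip}. It remains to show that
\[ (1+\eta)\bigl(m_t(r)+\log\zeta(1+\eta r)\bigr)\le Q_r. \]
We have $1+\eta<4/3$, and $\zeta(1+\eta r)<5\zeta(1+r)$ by \eqref{eq:elementary}. The claim now holds term by term:
\begin{gather*}
\tfrac43v(r)\le2c_{1,r},\qquad \tfrac43p(r)\le2(c_{2,r}+\pi),\qquad \tfrac43\log\zeta(1+r)\le\pi c_{4,r},\\
\tfrac43\bigl(q(r)+\log5\bigr)<8<c_{3,r}+\pi\log29.388.
\end{gather*}
The first of these is in Lemma~\ref{lem:shape}, and the others are immediate. This proves \eqref{eq:L}.

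\subsection{The Jensen bound}

Since $\log\zeta$ decreases, $\Phi(1+\delta)+\delta\log\zeta(1+\delta)\le\Phi(1)$. Thus Theorem~\ref{thm:strip} implies
\begin{equation}\label{eq:simple}
\pi(x-\alpha)N<(h+R)M+\Phi(1)+(R+x)\log(1+1/\delta)+1/t.
\end{equation}

\emph{The case $\psi\ge\pi/3$.} Let $(x,M)$ be the mean of the points $(r\cos\theta,m_t(r\cos\theta))$ over $0\le\theta\le\psi$. Then $x=\hat\alpha/\psi$ and $M\le I_r/\psi$. Take $R=\hat\alpha$, which exceeds $x$. Multiplying \eqref{eq:simple} by $\psi$ gives
\[ \pi(\hat\alpha-\alpha\psi)N<(h+\hat\alpha)I_r+\psi\Phi(1)+F(\psi,\hat\alpha)+2/t, \]
where
\[ F(\psi,a)=(\psi+1)\,a\log\left(1+\frac{\psi}{(\psi-1)a}\right). \]
The main term is exactly that of \eqref{eq:J}. As $1.7\pi+\pi/4>6.12$, by \eqref{eq:elementary} it suffices to prove
\begin{equation}\label{eq:check}
F(\psi,\hat\alpha)+1.7\psi<6.1.
\end{equation}
The function $F$ increases with $a$. It is convex in $\psi>1$, because
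\[ \frac{F(\psi,a)}a=(\psi+1)\log\frac{a+1}a+\int_{a/(a+1)}^1\left(1+\frac{1+u}{\psi-u}\right)du. \]
We always have $\hat\alpha<1$, and $\hat\alpha=\alpha\tan\psi<0.56$ when $\psi\le1.28$. It is therefore enough to test \eqref{eq:check} at $(\psi,\hat\alpha)=(\pi/3,0.56)$, $(1.28,1)$ and $(\pi/2,1)$. The values there are $6.02\ldots$, $6.09\ldots$ and $6.06\ldots$.

\emph{The case $\psi<\pi/3$.} Here $r<2\alpha<1/3$. Take $x=r$, $M=m_t(r)$ and $R=1.01r$, and multiply \eqref{eq:simple} by
\[ w=\frac{\hat\alpha-\alpha\psi}{r-\alpha}=\frac{\sin\psi-\psi\cos\psi}{1-\cos\psi}\le\frac{2\psi}3<\min(0.7,\ 0.807\sin\psi). \]
The first inequality here is the Cusa--Huygens inequality $3\sin\psi\le\psi(2+\cos\psi)$. By Lemma~\ref{lem:shape} the main term becomes
\[ w(h+1.01r)m_t(r)\le0.817(h+\hat\alpha)m_t(r)\le(h+\hat\alpha)I_r. \]
The remaining terms are at most $0.7\bigl(\Phi(1)+0.67\log301+1/t\bigr)<\pi\Phi(1)$. This proves \eqref{eq:J}, and with it Theorem~\ref{thm:fiori}.\qed

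\appendix
\section{Bounds for zeta}\label{sec:zeta}

The input, which is also the input of \cite{Fiori}, is
\begin{equation}\label{eq:input}
\log|\zeta(1-x+iT)|\le m_T(x)\qquad(x\text{ a node},\ T\ge3).
\end{equation}
At $x_k$ with $k\ge1$ this is Yang's theorem \cite{Yang}. At $1-x_k$ it follows from Yang's theorem, the functional equation, and Rademacher's inequality \cite{Rademacher}
\[ \left|\frac{\Gamma((1-s)/2)}{\Gamma(s/2)}\right|\le\left(\frac{|1+s|}2\right)^{1/2-\Re s}\qquad(|\Re s|\le\tfrac12), \]
since $|1+s|\le2T$. At $1/2$, the third choice in \eqref{eq:choices} is the theorem of Patel and Yang \cite{PY}. The first two are bounds of Revers, which we take as quoted in \cite[Appendix~A]{Fiori}. Only the bound belonging to the chosen triple is used. The published constant $0.618$ of \cite{HPY} may replace $0.611$ with no change to the proofs.

To pass between nodes we replace $m_T$ by its tangent line at $T=t$. The interpolated bound is then harmonic.

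\begin{lemma}\label{lem:line}
Let $t\ge10^{12}$, let $f$ be as in \eqref{eq:f}, and let $(x,M)$ lie in the convex hull of the graph of $m_t$. Then there is a real $b$ such that
\begin{equation}\label{eq:line}
\log|f(1-x+iT)|\le M+b(T-t)+400e^{-T}\cos x\qquad(T\in\mathbb R).
\end{equation}
\end{lemma}
\begin{proof}
First let $x$ be a node, $M=m_t(x)$ and $b=\partial m_t(x)/\partial t$. Then $M>1$ and $0\le b\le1/t$. For $T\ge3$, \eqref{eq:line} follows from \eqref{eq:input}, because $|f|\le|\zeta|$ and $m_T(x)$ is concave in $T$. For $T<3$ we use the Euler--Maclaurin bound
\[ \left|\zeta(s)-\frac1{s-1}\right|\le\frac12+\frac{|s|+|s(s+1)|}{12}\qquad(\Re s\ge0). \]
It gives $|f(1-x+iT)|\le(2+|T|)^2\le e^{2+|T|}$. This suffices, since the right side of \eqref{eq:line} is at least $200e^{-T}-|T|\ge2+|T|$.

It remains to show that the triples $(x,M,b)$ with $0<x<1$ that satisfy \eqref{eq:line} form a convex set. Take two of them; we may assume their values of $x$ differ. Interpolate $M$ and $b$ linearly in $x$. The right side of \eqref{eq:line} is then a harmonic function of $(x,T)$. So the left side minus the right side is subharmonic between the two lines. It is at most $0$ on them and at most $O(1+|T|)$ between them. By the Phragm\'en--Lindel\"of principle it is at most $0$ throughout.
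\end{proof}

The last lemma is needed only to match the constants of \cite{Fiori}.

\begin{lemma}\label{lem:shape}
For $0<r<1$ we have $c_{1,r}\ge\frac23v(r)$. If $r\le1/3$ and $t\ge10^{12}$, then $I_r\ge0.817\,m_t(r)$.
\end{lemma}
\begin{proof}
The values of $v$ at the nodes give the following bounds.
\[ \begin{array}{c|ccc}
 & [x_k,x_{k-1}],\ k\ge1 & [1/2,5/7] & [5/7,1)\\ \hline
v'(x)\le & 1/(k+1+2^{-k-1}) & 0.57 & 1\\
v(x)/x\ge & 1/(k+3) & 0.32 & 2/5
\end{array} \]
Hence $xv'\le3v$ on $(0,1)$ and $xv'\le\frac95v$ on $(0,1/2)$. An inequality $xv'\le av$ on $(0,r)$ makes $v(x)/x^a$ non-increasing there, so $c_{1,r}\ge v(r)\int_0^{\pi/2}\cos^a\theta\,d\theta$. The integral is $2/3$ for $a=3$, which proves the first claim. For $a=9/5$ it is $\sqrt\pi\,\Gamma(1.4)/(2\Gamma(1.9))=0.8175\ldots$.

For the second claim it remains to treat $g=m_t-v\log t$. This equals a constant $g_0>3.7$ on $(0,2/7]$, and $0<g(1/2)<\frac43g_0$. By linearity $\frac79g_0\le g\le\frac{29}{27}g_0$ on $(0,1/3]$. Since $29/21<\pi/2$, we get $\int_0^{\pi/2}g(r\cos\theta)\,d\theta\ge g(r)>0$.
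\end{proof}

\begin{thebibliography}{99}

\bibitem{Fiori} A. Fiori, \emph{Zero density theorems for short intervals}, arXiv:2609.22624 (2026).

\bibitem{FioriPL} A. Fiori, \emph{A note on the Phragm\'en--Lindel\"of theorem}, arXiv:2502.13282.

\bibitem{Ford} K. Ford, \emph{Zero-free regions for the Riemann zeta function}, Number Theory for the Millennium II, A K Peters, 2002, 25--56; corrected version arXiv:1910.08205.

\bibitem{HPY} G. A. Hiary, D. Patel and A. Yang, \emph{An improved explicit estimate for $\zeta(1/2+it)$}, J. Number Theory (2024); arXiv:2207.02366.

\bibitem{Leong} N. Leong, \emph{Explicit estimates for the logarithmic derivative and the reciprocal of the Riemann zeta function}, arXiv:2405.04869.

\bibitem{OpenAI} OpenAI, \emph{The quasi-Riemann hypothesis: a zero-free half-plane $\Re s>7/8$}, preprint (2026), github.com/openai/math.

\bibitem{PY} D. Patel and A. Yang, \emph{An explicit sub-Weyl bound for $\zeta(1/2+it)$}, J. Number Theory (2024); arXiv:2302.13444.

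\bibitem{PT} D. Platt and T. Trudgian, \emph{The Riemann hypothesis is true up to $3\cdot10^{12}$}, Bull. Lond. Math. Soc. \textbf{53} (2021), 792--797.

\bibitem{Rademacher} H. Rademacher, \emph{On the Phragm\'en--Lindel\"of theorem and some applications}, Math. Z. \textbf{72} (1959), 192--204.

\bibitem{Vaaler} J. D. Vaaler, \emph{Some extremal functions in Fourier analysis}, Bull. Amer. Math. Soc. \textbf{12} (1985), 183--216.

\bibitem{Yang} A. Yang, \emph{Explicit bounds on $\zeta(s)$ in the critical strip and a zero-free region}, J. Math. Anal. Appl. (2024), 128124; arXiv:2301.03165.

\end{thebibliography}
\end{document}
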